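\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{{\mathbb{H}^2}}
\newcommand{\rr}{\varrho}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[The improved Weyl law for twisted Laplacians]{A short proof of the improved Weyl law for twisted Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta_\rr$ be the Laplacian of a compact hyperbolic surface, twisted by a non-unitary representation $\rr$ of Teichm\"uller type. Naud and Spilioti proved that its eigenvalues outside a parabola determined by the Manhattan curve obey a Weyl bound with a power saving. We give a short proof: we apply Schur's inequality to one radial integral operator, and we estimate its Hilbert-Schmidt norm by one integration by parts. No zeta function, trace formula or symbolic dynamics is needed. The counting argument works for every finite dimensional representation and gives an explicit exponent.
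\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A linear representation of a surface group defines a flat vector bundle, and with it a Laplacian. If the representation is not unitary, the eigenvalues may leave the real axis, and one would like to know how far most of them go. This note gives an elementary approach to a theorem of Naud and Spilioti \cite{NS} on that question.

Let $X=\Gamma\backslash\H$ be a compact hyperbolic surface, so that $\Gamma\subset\mathrm{PSL}_2(\R)$ is discrete, co-compact and torsion free. We write $\ell(\gamma)$ for the translation length of $\gamma$, and $|\gamma|:=d(i,\gamma i)$. Let $\rr:\Gamma\to\mathrm{GL}(V)$ be a representation on a finite dimensional complex vector space. The twisted Laplacian $\Delta_\rr$ is the (positive) hyperbolic Laplacian acting on functions $F:\H\to V$ with $F(\gamma x)=\rr(\gamma)F(x)$. Its spectrum is discrete, and its generalized eigenspaces are finite dimensional spaces of smooth functions \cite{Muller}. Eigenvalues are always counted with algebraic multiplicity. For $\sigma>1/2$, put
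$$\mathcal{C}_\sigma:=\left\{x+iy\ :\ x\geq\sigma(1-\sigma)+\frac{y^2}{(1-2\sigma)^2}\right\}=\left\{s(1-s)\ :\ \tfrac12\leq\Re s\leq\sigma\right\},$$
$$M_\sigma(r):=\#\{\lambda\in\mathrm{Sp}(\Delta_\rr)\setminus\mathcal{C}_\sigma\ :\ r\leq|\lambda|\leq r+\sqrt r\}.$$
The critical exponent $\delta$ of $\rr$ is the abscissa of convergence of $\sum_{[\gamma]}|\tr\rr(\gamma)|e^{-s\ell(\gamma)}$. Here and below, $[\gamma]$ runs over the non-trivial conjugacy classes of $\Gamma$, primitive or not. We fix a hermitian metric on $V$ and give $\mathrm{End}(V)$ the Hilbert-Schmidt norm. We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ for $f\ll g\ll f$.

\begin{defi}[\cite{NS}]
We call $\rr$ of Teichm\"uller type if, for some $\beta>0$ and some discrete faithful $\rho:\Gamma\to\mathrm{PSL}_2(\R)$,
$$\Vert\rr(\gamma)\Vert\ll e^{\beta|\gamma|_\rho}\quad\text{and}\quad|\tr\rr(\gamma)|\asymp e^{\beta\ell_\rho(\gamma)}\qquad(\gamma\in\Gamma),$$
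where $|\gamma|_\rho:=|\rho(\gamma)|$ and $\ell_\rho(\gamma):=\ell(\rho(\gamma))$.
\end{defi}

Let $\theta(a)$ be the abscissa of convergence in $s$ of $\sum_{[\gamma]}e^{a\ell_\rho(\gamma)-s\ell(\gamma)}$. The group $\rho(\Gamma)$ is co-compact, so $\ell_\rho\asymp\ell$ by the \v{S}varc-Milnor lemma, and $\theta(a)$ is finite. Burger's Manhattan curve \cite{Burger} is $\mathfrak{C}=\{(-a,\theta(a)):a\in\R\}$, and the condition on traces gives $\delta=\theta(\beta)$. Our goal is the following statement. It is \cite[Theorem 1.3]{NS}, with an explicit range for $\epsilon$ added.

\begin{thm}\label{main}
Let $\rr$ be of Teichm\"uller type, let $(-2\beta,\eta)\in\mathfrak{C}$ and put $\delta_0=\eta/2$. Then $\delta/2<\delta_0<\delta$. For every $\sigma>\delta_0$ and every $0<\epsilon<\sigma-\delta_0$,
$$M_\sigma(r)=O(r^{1/2-\epsilon})\qquad(r\to+\infty).$$
\end{thm}

All of the spectral theory goes into an inequality that makes no assumption on $\rr$.

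\begin{thm}\label{count}
Let $\rr$ be any finite dimensional representation of $\Gamma$, and let $\sigma>1/2$. There is a constant $C$ such that, for large $r$,
$$M_\sigma(r)\ll r^{1/2-\sigma}\,\log r\sum_{|\gamma|\leq\frac12\log r+C}\Vert\rr(\gamma)\Vert^2.$$
\end{thm}

The Manhattan curve enters through two known facts about lengths, for which we include direct proofs.

\begin{propo}\label{manhattan}
Let $a>0$.
\begin{enumerate}
\item The series $\sum_{\gamma\in\Gamma}e^{a|\gamma|_\rho-s|\gamma|}$ converges for $s>\theta(a)$. In particular $\theta(a)\geq1$.
\item We have $\theta(a)<\theta(2a)<2\theta(a)$.
\end{enumerate}
\end{propo}

\noindent{\it Proof of Theorem \ref{main}}. Since $\delta=\theta(\beta)$ and $\eta=\theta(2\beta)$, the proposition gives $1/2\leq\delta/2<\delta_0<\delta$. For each $s>\eta$, the sum in Theorem \ref{count} is
$$\ll r^{s/2}\sum_{\gamma\in\Gamma}e^{2\beta|\gamma|_\rho-s|\gamma|}\ll r^{s/2}.$$
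It remains to choose $s$ with $\delta_0<s/2<\sigma-\epsilon$. $\square$

\bigskip
In \cite{NS}, the eigenvalues are first viewed as zeros of a twisted Selberg zeta function, which relies on the trace formula \cite{Muller,FS}. The Bowen-Series coding turns them into zeros of a Fredholm determinant. These are counted by Jensen's formula, using estimates for transfer operators and for Bergman kernels of thin domains. We keep one idea from that proof: a Hilbert-Schmidt norm at logarithmic time has a diagonal part, which produces $\delta_0$, and an off-diagonal part, which a separation property controls. The difference is that our operator commutes with $\Delta_\rr$, so its norm counts eigenvalues directly.

Radial integral operators go back to Selberg \cite{Selberg}, and M\"uller \cite{Muller} uses them with non-unitary twists. Amplifying non-tempered eigenvalues with such an operator, and comparing with a lattice point count, is the method of Sarnak and Xue \cite{SX} for small eigenvalues of coverings. Lemma \ref{sieve} below is modelled on the classical large sieve \cite{Montgomery}. For twists by a real harmonic $1$-form, Anantharaman \cite{Anantharaman} obtains a power saving for every $\sigma>1/2$ by semi-classical methods, which is more than Theorem \ref{count} gives in that case. See also Klein \cite{Klein} for matrix-valued damping, and Gong and Jin \cite{GJ} for lower bounds.

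\bigskip
Here is the plan. In $\S2$ we define the operator and bound its Hilbert-Schmidt norm from below. In $\S3$ we bound the same norm from above, which proves Theorem \ref{count}. Proposition \ref{manhattan} is proved in $\S4$, independently of the rest.

\section{Radial kernels and Schur's inequality}

In this section and the next, $\rr$ and $\sigma>1/2$ are fixed, and constants may depend on them and on $X$. We write each eigenvalue as $\lambda=s(1-s)$ with $\Re s\geq1/2$, and call $s$ its parameter.

\subsection{Spherical functions}
We need three classical facts about the Legendre function $\varphi_s(t):=P_{s-1}(\cosh t)$, see \cite[Introduction, $\S4$, and Chapter IV]{Helgason} and \cite[Chapter III]{Erdelyi}. Put $c(s):=\pi^{-1/2}\,\mathbf{\Gamma}(s-\frac12)/\mathbf{\Gamma}(s)$, where $\mathbf{\Gamma}$ is Euler's function.
\begin{itemize}
\item If $\Delta F=s(1-s)F$ on $\H$, the mean of $F$ over the circle with center $x$ and radius $t$ is $\varphi_s(t)F(x)$.
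\item For fixed $s$ with $\Re s>1/2$, we have $e^{(1-s)t}\varphi_s(t)\to c(s)\neq0$ as $t\to+\infty$.
\item For $2s\notin\Z$ and $t>0$, we have $\varphi_s=c(s)\Psi_s+c(1-s)\Psi_{1-s}$, where
$$\Psi_s(t)=e^{(s-1)t}\sum_{n\geq0}\frac{(\frac12)_n\,(1-s)_n}{n!\,(\frac32-s)_n}\,e^{-2nt},\qquad(z)_n=z(z+1)\cdots(z+n-1).$$
\end{itemize}

Word length in $\Gamma$ is $O(1+|\gamma|)$, so $\Vert\rr(\gamma)\Vert\ll e^{B|\gamma|}$ for some $B>0$. Every eigenfunction of $\Delta_\rr$ is therefore $O(e^{Bd(i,x)})$, and the first two facts show that all parameters satisfy $\Re s\leq B+1$. In particular $|\lambda|=(\Im s)^2+O(1)$. Let $N(T)$ be the number of eigenvalues whose parameter lies in the box
$$\mathcal{R}_T:=\{s\ :\ \sigma\leq\Re s\leq B+1,\ |\Im s-T|\leq1\}.$$
Since $\sqrt{r+\sqrt r}\leq\sqrt r+1/2$, we obtain for large $r$
\begin{equation}\label{boxes}
M_\sigma(r)\leq N(\sqrt r)+N(-\sqrt r).
\end{equation}

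If $|\Im s|\geq1$, the $n$-th coefficient of the series above has modulus at most $(3/2)^n$, so $\Psi_s(t)=e^{(s-1)t}(1+O(e^{-2t}))$ for $t\geq1$. By Stirling's formula, $|c(s)|\asymp|c(1-s)|\asymp|\Im s|^{-1/2}$ when $\Re s$ is bounded and $|\Im s|\geq1$. As $\sigma>1/2$, the third fact now gives
\begin{equation}\label{asymp}
\varphi_s(t)\sinh t=\tfrac12c(s)e^{st}(1+o(1))\qquad(t\to+\infty),
\end{equation}
uniformly for $\sigma\leq\Re s\leq B+1$ and $|\Im s|\geq1$.

\subsection{The operator}
Let $\ell_0$ be the length of the shortest closed geodesic of $X$. Fix $0<b<\min(1,\ell_0)$ and a smooth function $\chi\geq0$, not identically zero, supported in $[0,b]$. For real $T$ with $|T|$ large, set
$$L:=\log|T|,\qquad k(t):=\chi(t-L)e^{-iTt},\qquad AF(x):=\int_\H k(d(x,y))F(y)\,dy,$$
where $dy$ is hyperbolic area. The operator $A$ preserves smooth $\rr$-equivariant functions and, having a radial kernel, commutes with the Laplacian. Fix a compact fundamental polygon $\F$ and identify equivariant functions with their restrictions to $\F$. Then $A$ acts on $L^2(\F,V)$, and unfolding gives
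\begin{equation}\label{HS}
\Vert A\Vert_{HS}^2=\int_\F\int_\F\Big\Vert\sum_{\gamma\in\Gamma}k(d(x,\gamma y))\rr(\gamma)\Big\Vert^2dx\,dy.
\end{equation}

\begin{lem}\label{lower}
For large $|T|$, we have $\Vert A\Vert_{HS}^2\gg|T|^{2\sigma-1}N(T)$.
\end{lem}

\noindent{\it Proof}. By the mean value property and (\ref{asymp}), $A$ multiplies an eigenfunction with parameter $s\in\mathcal{R}_T$ by
$$h(s)=2\pi\int_0^\infty k(t)\varphi_s(t)\sinh t\,dt=\pi c(s)e^{(s-iT)L}\left(\int_0^b\chi(u)e^{(s-iT)u}du+o(1)\right).$$
The last integral has real part at least $\cos(1)\int\chi$. Hence $|h(s)|\gg|T|^{\sigma-1/2}$ on $\mathcal{R}_T$.

Let $W$ be the sum of the generalized eigenspaces of $\Delta_\rr$ with parameter in $\mathcal{R}_T$. It has dimension $N(T)$ and is preserved by $A$. Each eigenspace of $A|_W$ is preserved by $\Delta_\rr$, so it contains an eigenfunction of $\Delta_\rr$. Every eigenvalue of $A|_W$ is thus of the form $h(s)$ with $s\in\mathcal{R}_T$. Following Schur, take an orthonormal basis $(e_j)$ of $W$ in which $A|_W$ is triangular. Then
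$$\Vert A\Vert_{HS}^2\geq\sum_j|\langle Ae_j,e_j\rangle|^2\gg|T|^{2\sigma-1}N(T).\quad\square$$

\section{Almost orthogonality of circular waves}

\subsection{A large sieve inequality}
For fixed $y$, the sum in (\ref{HS}) is a superposition of waves of frequency $T$ issued from the points $\gamma y$. They cross $\F$ in directions that differ by at least a constant times $e^{-L}=1/|T|$, and this makes them almost orthogonal.

\begin{lem}\label{sieve}
Let $P\subset\H$ be a finite set whose points are at mutual distance at least $\ell_0$, and let $(v_p)_{p\in P}$ be vectors in a Hilbert space. For large $|T|$,
$$\int_\F\Big\Vert\sum_{p\in P}k(d(x,p))v_p\Big\Vert^2dx\ll L\sum_{p\in P}\Vert v_p\Vert^2,$$
uniformly in $P$ and $(v_p)$.
\end{lem}

\noindent{\it Proof}. Fix $\psi\in C_c^\infty(\H)$ with $\psi\geq0$ and $\psi=1$ on $\F$. Write $d_p:=d(\cdot,p)$ and
$$I_{pq}:=\int_\H\psi\,k(d_p)\overline{k(d_q)}\,dx,\qquad\Omega_p:=\{x\in\operatorname{supp}\psi\ :\ L\leq d_p(x)\leq L+b\}.$$
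The left side of the lemma is at most $\sum_{p,q}|I_{pq}|\Vert v_p\Vert\Vert v_q\Vert\leq\sum_p\Vert v_p\Vert^2\sum_q|I_{pq}|$. Since $I_{pp}\ll1$, it is enough to show that $\sum_{q\neq p}|I_{pq}|\ll L$ for each $p$.

Let $q\neq p$ and $\Phi:=d_p-d_q$. The hyperbolic law of cosines reads
$$\cosh d(p,q)=\cosh\Phi+\tfrac12\sinh d_p\,\sinh d_q\,|\nabla d_p-\nabla d_q|^2.$$
On $\Omega_p\cap\Omega_q$ we have $|\Phi|\leq b<\ell_0\leq d(p,q)$, and therefore
\begin{equation}\label{sep}
|\nabla\Phi|=|\nabla d_p-\nabla d_q|\gg e^{-L}.
\end{equation}
The Hessian of $d_p$ is $\coth(d_p)(\mathrm{Id}-\nabla d_p\otimes\nabla d_p)$, and $\coth d_p=1+O(e^{-2L})$ on $\Omega_p$. So on $\Omega_p\cap\Omega_q$ we also have
$$|\nabla^2\Phi|\ll e^{-2L}+|\nabla d_p-\nabla d_q|\ll|\nabla\Phi|.$$
On that set, the vector field $Y:=\nabla\Phi/|\nabla\Phi|^2$ consequently satisfies $|Y|+|\dv Y|\ll|\nabla\Phi|^{-1}$.

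The amplitude $u:=\psi\,\chi(d_p-L)\chi(d_q-L)$ is supported in $\Omega_p\cap\Omega_q$, and $|u|+|\nabla u|\ll1$. One integration by parts gives
$$|I_{pq}|=\left|\int e^{-iT\Phi}u\,dx\right|=\frac1{|T|}\left|\int e^{-iT\Phi}\dv(uY)\,dx\right|\ll\frac1{|T|}\int_{\Omega_p\cap\Omega_q}\frac{dx}{|\nabla d_p-\nabla d_q|}.$$
We sum over $q$ under the integral. Fix $x\in\Omega_p$. By (\ref{sep}), the unit vectors $\nabla d_q(x)$, for those $q$ with $x\in\Omega_q$, are at mutual distance $\gg e^{-L}$ on a circle. There are $O(e^L)$ of them, and the $m$-th nearest neighbor of $\nabla d_p(x)$ is at distance $\gg me^{-L}$ from it. The area of $\Omega_p$ is bounded, so
$$\sum_{q\neq p}|I_{pq}|\ll\frac1{|T|}\sum_{1\leq m\ll e^L}\frac{e^L}{m}\ll L.\quad\square$$

\subsection{Proof of Theorem \ref{count}}
Since $\F$ is bounded, only elements with $|\gamma|\leq L+C$ contribute to (\ref{HS}). For each $y\in\F$, the points $\gamma y$ are at mutual distance at least $\ell_0$. Apply Lemma \ref{sieve} with $v_{\gamma y}=\rr(\gamma)$, integrate in $y$, and compare with Lemma \ref{lower}:
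\begin{equation}\label{final}
|T|^{2\sigma-1}N(T)\ll\Vert A\Vert_{HS}^2\ll\log|T|\sum_{|\gamma|\leq\log|T|+C}\Vert\rr(\gamma)\Vert^2.
\end{equation}
The theorem follows from (\ref{boxes}) on taking $T=\pm\sqrt r$. $\square$

\section{Poincar\'e series and the Manhattan curve}

We now prove Proposition \ref{manhattan}. Elements of $\mathrm{PSL}_2(\R)$ are viewed as matrices up to sign, and in this section $\Vert\cdot\Vert$ is the euclidean norm on $\R^2$ or the associated operator norm. For $g$ in $\Gamma$ or $\rho(\Gamma)$,
$$\Vert g\Vert=e^{|g|/2},\qquad|\tr g|=2\cosh(\ell(g)/2).$$
In both groups, the stabilizer of a point of $\partial\H=\mathbb{P}^1(\R)$ is cyclic, possibly trivial.

\subsection{From orbit points to closed geodesics}
Part (1) is known for general hyperbolic groups \cite[$\S3.1$]{CT}. The use of a finite correcting set below is an idea of Abels, Margulis and Soifer \cite{AMS}.

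\medskip
\noindent{\it Proof of Proposition \ref{manhattan} (1)}. Let $K$ be the compact set of pairs $(M,M')$ of real $2\times2$ matrices of rank one and norm one. For such a pair, $\tr(Mf)=0$ exactly when $f$ sends the image of $M$ to its kernel. The elements $f\in\Gamma$ with this property lie in one coset of a cyclic subgroup, and so do those with $\tr(M'\rho(f))=0$. Two such cosets cannot cover $\Gamma$, which maps onto $\Z^2$. By compactness, there are a finite set $E\subset\Gamma$ and $c>0$ such that
$$\max_{f\in E}\ \min\big(|\tr(Mf)|,|\tr(M'\rho(f))|\big)\geq c$$
on a neighborhood of $K$. The determinants of $\gamma/\Vert\gamma\Vert$ and $\rho(\gamma)/\Vert\rho(\gamma)\Vert$ tend to $0$ as $|\gamma|\to\infty$, so this pair eventually lies in that neighborhood. Thus for all but finitely many $\gamma$ we can choose $g\in\gamma E$, $g\neq1$, with
$$|\gamma|\leq\ell(g)+O(1),\qquad|\gamma|_\rho\leq\ell_\rho(g)+O(1).$$

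As $\ell(g)\leq|g|\leq|\gamma|+O(1)$, these three lengths agree up to $O(1)$. The identity $\sinh(|g|/2)=\cosh d(i,\mathrm{Axis}(g))\,\sinh(\ell(g)/2)$, see \cite[$\S7.35$]{Beardon}, and the bound $\ell(g)\geq\ell_0$ then show that the axis of $g$ passes within a fixed distance $R_0$ of $i$. A class $[g_0]$ has only $O(\ell(g_0))$ elements with this property: each is of the form $h^{-1}g_0h$, with $hi$ within $R_0$ of a fixed segment of length $\ell(g_0)$ on the axis of $g_0$. Since $\gamma\mapsto g$ is at most $\#E$-to-one, we get for $s>\theta(a)$
$$\sum_{\gamma\in\Gamma}e^{a|\gamma|_\rho-s|\gamma|}\ll1+\sum_{[g]}\ell(g)e^{a\ell_\rho(g)-s\ell(g)}<\infty.$$
Finally, $\sum_\gamma e^{-s|\gamma|}$ diverges for $s<1$ because $\Gamma$ is co-compact, so $\theta(a)\geq1$. $\square$

\subsection{Bounds on $\delta_0$}
Write $\theta=\theta(a)$. The next lemma is a ping-pong argument, in the spirit of the critical exponent gap of Dal'bo, Otal and Peign\'e \cite{DOP}.

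\begin{lem}\label{pingpong}
As $|\gamma|\to\infty$, we have $a|\gamma|_\rho-\theta|\gamma|\to-\infty$.
\end{lem}

\noindent{\it Proof}. Suppose that this quantity stays bounded below along a sequence of distinct elements $g_n$. We may assume that $\rho(g_n)/\Vert\rho(g_n)\Vert$ converges to a matrix of rank one, with image $\xi$ and kernel $\xi'$ in $\mathbb{P}^1(\R)$. The $\rho(\Gamma)$-orbit of $\xi$ is infinite. So there are $f_1,f_2\in\Gamma$ and a closed arc $J$, with $\xi$ in its interior, such that $\rho(f_1)J$, $\rho(f_2)J$ and $\{\xi'\}$ are pairwise disjoint. Choose $h_n\in\{g_nf_1,g_nf_2\}$ with $\xi\notin\rho(h_n)J$. Because both arcs $\rho(f_j)J$ avoid $\xi'$, the arcs $\rho(h_n)J$ shrink to $\xi$, and for large $n$
$$\Vert\rho(h_n)w\Vert\gg\Vert\rho(g_n)\Vert\,\Vert w\Vert\qquad\text{whenever }\R w\in J.$$
These arcs do not contain $\xi$, so along a subsequence they are pairwise disjoint and contained in $J$.

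Let $S:=\{\gamma\in\Gamma:\rho(\gamma)\xi\in J\}$ and let $v$ be a unit vector spanning $\xi$. By part (1),
$$Q(s):=\sum_{\gamma\in S}\Vert\rho(\gamma)v\Vert^{2a}e^{-s|\gamma|}$$
is finite for $s>\theta$, and it is positive since $1\in S$. The sets $h_nS$ are disjoint subsets of $S$. Hence, uniformly for $\theta<s<\theta+1$,
$$Q(s)\gg Q(s)\sum_ne^{a|g_n|_\rho-s|g_n|}.$$
Dividing by $Q(s)$ and letting $s\downarrow\theta$ gives $\sum_ne^{a|g_n|_\rho-\theta|g_n|}<\infty$, a contradiction. $\square$

\medskip
\noindent{\it Proof of Proposition \ref{manhattan} (2)}. We have $\ell_\rho\geq c\,\ell$ for some $c>0$, so $\theta(2a)\geq\theta+ac>\theta$.

For the other inequality, let $D$ be the diameter of $X$. By Lemma \ref{pingpong}, we can fix $R>1$ such that $a|\gamma|_\rho\leq\theta R-1$ whenever $R-2D\leq|\gamma|\leq R+2D$. Given $g\in\Gamma$, mark points at spacing $R$ along the segment from $i$ to $gi$, and move each to a nearest point of $\Gamma i$. This writes $g$ as a product of $\lfloor|g|/R\rfloor$ elements $\gamma$ as above and one element with $|\gamma|\leq R+D$. By the triangle inequality,
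$$a|g|_\rho\leq(\theta-1/R)|g|+O(1).$$
Apply this to $g^n$, divide by $n$ and let $n\to\infty$. We find $a\ell_\rho\leq(\theta-1/R)\ell$, and therefore $\theta(2a)\leq2\theta-1/R$. $\square$

\begin{rem}
One can skip Lemma \ref{pingpong} by quoting Sharp's theorem \cite{Sharp} that $\mathfrak{C}$ is real-analytic. Indeed $\theta(pa)\leq p\,\theta(a)$ for $p\geq1$, because $p$-th powers of a summable sequence are summable. So $\theta(2a)=2\theta(a)$ would make $\theta(t)/t$ constant on $[a,2a]$, and by analyticity $\theta(0)=0$, whereas $\theta(0)=1$. We have given the direct argument because Sharp's theorem rests on thermodynamical formalism.
\end{rem}

\section{Final remarks}

\begin{itemize}
\item Theorem \ref{count} gives $M_\sigma(r)=O(r^{1/2-\epsilon})$ for any representation, as soon as $\sigma>1/2$ and $\sum_\gamma\Vert\rr(\gamma)\Vert^2e^{-s|\gamma|}$ converges for some $s<2(\sigma-\epsilon)$. This covers the Hitchin and quasi-Fuchsian representations mentioned in \cite[$\S7$]{NS}. We have not compared the resulting threshold with $\delta$ in those cases.
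\item In general, (\ref{final}) cannot be improved by more than the logarithm. For the adjoint representation, $\Vert\rr(\gamma)\Vert\asymp e^{|\gamma|}$, and (\ref{final}) with $\sigma=3/2$ reads $N(T)\ll|T|\log|T|$. By \cite[$\S3.1$]{NS}, each large eigenvalue $1/4+t_j^2$ of the untwisted Laplacian gives the parameters $3/2\pm it_j$, so that $N(T)\gg|T|$ on average by Weyl's law.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AMS} H.~Abels, G.~A. Margulis and G.~A. Soifer. Semigroups containing proximal linear maps. {\it Israel J. Math.} 91 (1995), 1--30.

\bibitem{Anantharaman} N.~Anantharaman. Spectral deviations for the damped wave equation. {\it Geom. Funct. Anal.} 20 (2010), 593--626.

\bibitem{Beardon} A.~F. Beardon. {\it The Geometry of Discrete Groups}. Springer, 1983.

\bibitem{Burger} M.~Burger. Intersection, the Manhattan curve, and Patterson-Sullivan theory in rank 2. {\it Internat. Math. Res. Notices} (1993), no.~7, 217--225.

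\bibitem{CT} S.~Cantrell and R.~Tanaka. The Manhattan curve, ergodic theory of topological flows and rigidity. arXiv:2104.13451.

\bibitem{DOP} F.~Dal'bo, J.-P. Otal and M.~Peign\'e. S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis. {\it Israel J. Math.} 118 (2000), 109--124.

\bibitem{Erdelyi} A.~Erd\'elyi, W.~Magnus, F.~Oberhettinger and F.~G. Tricomi. {\it Higher Transcendental Functions}, Vol.~I. McGraw-Hill, 1953.

\bibitem{FS} J.~Frahm and P.~Spilioti. Twisted Ruelle zeta function at zero for compact hyperbolic surfaces. {\it J. Number Theory} 243 (2023), 38--61.

\bibitem{GJ} Y.~Gong and L.~Jin. Sublinear lower bounds of eigenvalues for twisted Laplacian on compact hyperbolic surfaces. arXiv:2504.12666.

\bibitem{Helgason} S.~Helgason. {\it Groups and Geometric Analysis}. Academic Press, 1984.

\bibitem{Klein} G.~Klein. Spectral asymptotics for the vectorial damped wave equation. arXiv:2111.08982.

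\bibitem{Montgomery} H.~L. Montgomery. The analytic principle of the large sieve. {\it Bull. Amer. Math. Soc.} 84 (1978), 547--567.

\bibitem{Muller} W.~M\"uller. A Selberg trace formula for non-unitary twists. {\it Int. Math. Res. Not.} (2011), no.~9, 2068--2109.

\bibitem{NS} F.~Naud and P.~Spilioti. On the spectrum of twisted Laplacians and the Teichm\"uller representation. arXiv:2205.09540.

\bibitem{SX} P.~Sarnak and X.~Xue. Bounds for multiplicities of automorphic representations. {\it Duke Math. J.} 64 (1991), 207--227.

\bibitem{Selberg} A.~Selberg. Harmonic analysis and discontinuous groups in weakly symmetric Riemannian spaces with applications to Dirichlet series. {\it J. Indian Math. Soc.} 20 (1956), 47--87.

\bibitem{Sharp} R.~Sharp. The Manhattan curve and the correlation of length spectra on hyperbolic surfaces. {\it Math. Z.} 228 (1998), 745--750.

\end{thebibliography}

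\end{document}
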